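\documentclass[12pt,a4paper,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\tr}{\mathrm{tr}}

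\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On the line bundles that extend to a derived enhancement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
We determine all possible images of $\Pic(X) \to \Pic(tX)$ when the truncation $tX$ is a given normal projective variety in characteristic $0$, or a given smooth projective variety over an algebraically closed field of characteristic $p$. Each possible image is attained by a quasi-smooth $X$. We also show that a projective scheme over a field is the truncation of a non-projective derived scheme if and only if the characteristic is $0$ and the dimension is at least $3$. Again, quasi-smooth examples exist whenever any do.
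\end{abstract}

\tableofcontents

\section{Introduction}

An affine derived scheme has the same Picard group as its truncation. Annala \cite{An} showed how badly this can fail globally: in characteristic $0$, a smooth Calabi--Yau hypersurface of dimension $d \geq 3$ is the truncation of a derived scheme with no nontrivial line bundles. Such a derived scheme is not quasi-projective. As far as we know, this is the strongest earlier result of its kind. Its classical relatives are the non-projective double structures on $\Pb^2$ \cite[Exercise III.5.9]{Ha} and on other surfaces \cite{GGP, BMR}.

The construction of \cite{An} needs a trivial canonical bundle, and its output is quasi-smooth only when $d=3$. Let us call $X$ an \emph{enhancement} of $Y$ if $tX = Y$, and write $G(X)$ for the image of $\Pic(X) \to \Pic(Y)$. For a projective scheme $Y$ of dimension $d$, it is natural to ask:
\begin{itemize}
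\item does $Y$ have an enhancement that is not projective;
\item which subgroups of $\Pic(Y)$ have the form $G(X)$;
\item do the answers change if $X$ has to be quasi-smooth?
\end{itemize}

We answer the first question for every projective scheme over every field, however singular or non-reduced. A non-projective enhancement exists exactly when the characteristic is $0$ and $d \geq 3$, and then there is a quasi-smooth one (Theorem \ref{Dichotomy}).

If $d \leq 2$, then $G(X) = \Pic(Y)$, so suppose that $d \geq 3$. For a normal variety in characteristic $0$, the groups $G(X)$ are exactly the subgroups that contain the numerically trivial line bundles and have torsion-free quotient (Theorem \ref{CharZero}). For a smooth variety over an algebraically closed field of characteristic $p$, let $q$ be the largest power of $p$ with $q \leq d-2$. Then $G$ occurs exactly when it contains $M^q$ for every line bundle $M$ such that a certain Chern class $c(M)$ lies in the linear span of $c(G)$ (Theorem \ref{CharP}). In both cases quasi-smooth enhancements give all the groups that occur. We also find that $pq$-th powers always extend in characteristic $p$, and that this exponent is optimal for every $p$ and $d$.

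The vanishing of the whole Picard group in \cite{An} generalizes as well. A smooth complex projective variety of positive dimension has an enhancement with $\Pic(X) = 0$ if and only if $d \geq 3$ and $H_1(Y, \Zb) = 0$, and $X$ can then be chosen quasi-smooth (Corollary \ref{TrivialPic}). Projective space is an example. We do not classify the groups $G(X)$ for non-normal schemes in characteristic $0$, or for singular ones in characteristic $p$.

Section \ref{Def} contains the general tools. The examples in characteristic $0$ are built in Section \ref{Zero}, starting from the obstruction pairing of \cite{An}. Those in characteristic $p$ have a different origin and are built in Section \ref{Pos}.

\subsection*{Conventions}

We work over a field $k$, and derived rings are simplicial commutative $k$-algebras. The symbol $[n]$ denotes $n$-fold suspension, which is opposite to the convention of \cite{An}. Varieties are geometrically integral. The letter $Y$ always stands for a classical projective $k$-scheme of dimension $d$, and $\Pic^\tau(Y)$ is its group of numerically trivial line bundles.

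We require the homotopy sheaves $\pi_i = \pi_i \Oc_X$ of an enhancement to be coherent. An enhancement is \emph{projective} if it has a closed embedding into a projective space; since $Y$ is proper, this is the same as being quasi-projective. It is \emph{quasi-smooth} if it is locally the derived zero locus of finitely many functions on a smooth scheme. We use the notation $G(X)$ for classical nilpotent thickenings of $Y$ too. A map $X' \to X$ that is the identity on $Y$ gives an inclusion $G(X) \subset G(X')$.

\section{Deformation theory}\label{Def}

General references for this section are \cite{Il}, \cite{TV} and \cite[Appendix A]{STV}.

\subsection{Background}

Let $S$ be a derived scheme and $J$ a connective quasi-coherent sheaf on $S$. A map $\xi: \Lb_S \to J[1]$ defines a square-zero extension of $S$ by $J$. A vector bundle $V$ on $S$ extends to it if and only if
\begin{equation}\label{Obs}
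\xi \circ \at(V) \in \Ext^2(V, V \otimes J)
\end{equation}
vanishes, where $\at(V): V \to V \otimes \Lb_S[1]$ is the Atiyah class. For a line bundle $L$, the Atiyah class is $c_1(L) \in H^1(\Lb_S)$, and \eqref{Obs} is the pairing used in \cite{An}.

If $X$ is an enhancement of $Y$, then $\tau_{\leq i}X$ is a square-zero extension of $\tau_{\leq i-1}X$ by $\pi_i[i]$. The fibre $U_X$ of $\Oc_X^* \to \Oc_Y^*$ has homotopy sheaves $\pi_i$, $i \geq 1$, and there is an exact sequence
\begin{equation}\label{Seq}
H^1(U_X) \to \Pic(X) \to \Pic(Y) \to H^2(U_X).
\end{equation}

\begin{lem}\label{Basic}
Let $X$ be an enhancement of $Y$.
\begin{enumerate}[(i)]
\item If $n \geq \max(d-2,0)$, then $G(X) = G(\tau_{\leq n}X)$.
\item If $H^{i+1}(Y, \pi_i) = 0$ for all $i \geq 1$, then $\Pic(X) \to \Pic(Y)$ is injective.
\item Let $\Ls$ and $\Hs$ be line bundles on $X$ with $\Hs|_Y$ ample. For $m \gg 0$, every section of $\Ls \otimes \Hs^m$ over $Y$ extends to $X$. In particular, $X$ is projective if and only if $G(X)$ contains an ample line bundle.
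\end{enumerate}
\end{lem}
\begin{proof}
The obstructions to extending a line bundle from $\tau_{\leq n}X$ lie in the groups $H^{i+2}(Y, \pi_i)$ with $i > n$, which vanish for dimension reasons. In (ii) the hypothesis gives $H^1(U_X) = 0$. In (iii) the obstructions lie in the groups $H^{i+1}(Y, \pi_i \otimes \Ls \otimes \Hs^m)$ with $1 \leq i < d$, which are zero by Serre vanishing (compare \cite[Section 4]{An2}).
\end{proof}

\begin{lem}\label{Necessary}
In characteristic $0$, the group $\Pic(Y)/G(X)$ is torsion-free. If $Y$ is a normal variety, then $\Pic^\tau(Y) \subset G(X)$.
\end{lem}
\begin{proof}
The logarithm identifies $U_X$ with $I = \tau_{\geq 1}\Oc_X$, naturally in $X$. Hence the last term of \eqref{Seq} is a $k$-vector space, which proves the first claim. It also allows us to assume that $k$ is algebraically closed in the second.

The scheme $A = \Pic^0_Y$ is an abelian variety, and every element of $\Pic^\tau(Y)$ has a positive power in $A(k)$ \cite{Kl}. The obstruction to extending a Poincar\'e bundle from $Y \times A$ to $X \times A$ lies in
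\[
H^2(I \boxtimes \Oc_A) = \bigoplus_j H^{2-j}(I) \otimes H^j(\Oc_A).
\]
Restriction to a point $a \in A(k)$ is the projection to the summand $j = 0$, whatever $a$ is. So all elements of $A(k)$ have the same obstruction as the trivial bundle, and $A(k) \subset G(X)$. Now apply the first claim.
\end{proof}

\subsection{Comparison with infinitesimal neighbourhoods}

We will use the derived version of the tower $R/I^{j+1}$, which goes back to Quillen.

\begin{lem}\label{Tower}
A map $R \to S$ of derived rings that is surjective on $\pi_0$ has a functorial factorization $R \to \cdots \to R_2 \to R_1 \to R_0 = S$ with the following properties.
\begin{enumerate}[(i)]
\item For $j \geq 1$, the fibres of $R_j \to R_{j-1}$ and of $R_j^* \to R_{j-1}^*$ are naturally equivalent to $\Sym^j_S(\Lb_{S/R}[-1])$.
\item If $R$ and $S = R/I$ are smooth $k$-algebras, then $R_j = R/I^{j+1}$.
\item If $S = \pi_0 R$, then $\tau_{\leq j}R \to \tau_{\leq j}R_j$ is an equivalence.
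\item If $k$ has characteristic $p$ and $p^a > j$, there is a natural ring map $S \to R_j$ whose composite with $R_j \to S$ is the $a$-th power of Frobenius.
\end{enumerate}
\end{lem}
\begin{proof}
The $\infty$-category of such maps is freely generated under sifted colimits by the projections $k[x,y] \to k[x]$, where $x$ and $y$ are finite sets of variables; see \cite[Section 3]{Ma}, where the base is $\Zb$. On these put $R_j = k[x,y]/(y)^{j+1}$, and extend by sifted colimits.

Claims (i) and (iv) are clear on the generators, and all the functors in them preserve sifted colimits. For the fibre on units, this holds because its underlying space is the fibre of $R_j \to R_{j-1}$ over $1$. For (ii), the natural map $R_j \to R/I^{j+1}$ is an equivalence on graded pieces by (i).

For (iii), resolve $R \to S$ by a simplicial polynomial ring with a simplicial ideal $J$ that is generated in each degree by some of the variables. Then $\pi_0 J = 0$. Quillen's theorem \cite[Theorem 6.12]{Qu} says that in this situation $\pi_i(J^{j+1}) = 0$ for $i \leq j$, which is the claim.
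\end{proof}

\begin{cor}\label{Exponent}
If $k$ has characteristic $p$ and $p^a \geq d-1$, then $L^{p^a} \in G(X)$ for every enhancement $X$ of $Y$ and every $L \in \Pic(Y)$.
\end{cor}
\begin{proof}
Put $n = \max(d-2, 0)$. Parts (iii) and (iv) of Lemma \ref{Tower} give a map $\tau_{\leq n}X \to Y$ that restricts to the $a$-th power of the absolute Frobenius of $Y$. Pull $L$ back and use Lemma \ref{Basic}(i).
\end{proof}

\begin{prop}\label{Lefschetz}
Let $Y \subset P$ be smooth projective varieties, with $d \geq 3$. Put $n = d-2$, and let $Y_n$ be the $n$-th infinitesimal neighbourhood of $Y$ in $P$.
\begin{enumerate}[(i)]
\item If the embedding extends to a map $X \to P$ from an enhancement $X$, then $G(Y_n) \subset G(X)$.
\item There is a quasi-smooth enhancement $X$ with $G(X) = G(Y_n)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The map $\Oc_P \to \Oc_X$ over $\Oc_Y$ induces a map of the towers of Lemma \ref{Tower}. This gives $\Oc_{Y_n} \to (\Oc_X)_n \to \tau_{\leq n}\Oc_X$, and Lemma \ref{Basic}(i) applies.

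(ii) Fix an ample $\Oc_P(1)$. For $m \gg 0$, choose a surjection from $W = \Oc_P(-m)^{\oplus r}$ onto the ideal of $Y$, and let $X$ be its derived zero locus. If $N^\vee$ is the conormal bundle of $Y$, the transitivity triangle reads
\[
N^\vee \to \Lb_{Y/X}[-1] \to W|_Y[1].
\]
Let $U'$ and $U''$ be the fibres of $\Oc_{Y_n}^* \to \Oc_Y^*$ and $(\Oc_X)_n^* \to \Oc_Y^*$. By Lemma \ref{Tower}(i) and the standard filtration on the symmetric powers of an extension, the cofibre of $U' \to U''$ has a finite filtration with graded pieces
\[
\Sym^{j-i}N^\vee \otimes \Lambda^i W|_Y [i], \qquad 1 \leq i \leq j \leq n.
\]
The group $H^1$ of such a piece is a sum of copies of $H^{i+1}(Y, \Sym^{j-i}N^\vee(-im))$. Since $i + 1 < d$, it vanishes for $m \gg 0$ by Serre duality and Serre vanishing. Hence $H^2(U') \to H^2(U'')$ is injective.

If $L \in G(X)$, its obstruction in $H^2(U'')$ is zero. So is its obstruction in $H^2(U')$, and therefore $L \in G(Y_n)$. The other inclusion is (i).
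\end{proof}

\subsection{Making an enhancement quasi-smooth}

A non-projective enhancement has no projective space in which to be cut out by equations. We use a quotient stack instead. The idea of passing to a quasi-affine frame bundle comes from \cite{To}, and the first step below adapts the proof of \cite[4.5.13]{EGA}.

\begin{prop}\label{Hull}
Suppose that $k$ has characteristic $0$, and let $X_0$ be an enhancement of $Y$ with finitely many nonzero homotopy sheaves. Assume that $X_0$ carries a vector bundle $V$ of constant rank such that $V|_Y$ has an ample line subbundle $H$. Then for any $L_1, \dots, L_s \in G(X_0)$ there is a quasi-smooth enhancement $X$ with
\[
L_1, \dots, L_s \in G(X) \subset G(X_0).
\]
\end{prop}
\begin{proof}
\emph{Step 1: lifting sections.} Let $\sigma$ be a section of $H^a \subset \Sym^a V|_Y$, with $a>0$. We claim that a power of $\sigma$ extends to a section of the algebra $\Sym V$ on $X_0$. By induction, assume that $\sigma$ itself extends to $\tilde\sigma$ on $\tau_{\leq i-1}X_0$. The obstruction to extending further is given by a derivation $\partial$ of $\Sym V$. So
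\[
\partial(\tilde\sigma^b) = b\,\sigma^{b-1}\partial\tilde\sigma
\]
comes from $H^{i+1}(Y, \pi_i \otimes \Sym^a V \otimes H^{a(b-1)})$. This group is zero for $b \gg 0$, and the claim follows.

Hence, for some $m>0$, the bundle $V' = \Sym^m V$ has sections $\sigma_0, \dots, \sigma_N$ on $X_0$ whose restrictions to $Y$ lie in the subbundle $H^m$ and generate it.

\emph{Step 2: an affine map to a smooth stack.} Let $r$ be the rank of $V'$, and let $B$ be the variety of nonzero $r \times (N+1)$ matrices. Let $\Gamma = GL_r \times \Gb_m^s$ act on $B$ through its first factor. The bundle $V'$, the sections $\sigma_j$, and chosen extensions of the $L_i$ define a map
\[
\varphi: X_0 \to \Mc = [B/\Gamma].
\]
This map is affine. Indeed, affineness can be checked on truncations and after base change to $B$. The preimage of the affine open set where the $(i,j)$-th entry is nonzero is a principal open subset of a $\Gamma$-torsor over $\{\sigma_j \neq 0\} \subset Y$, and the latter set is affine because $H$ is ample.

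\emph{Step 3: equations.} Let $\Fc$ be a quasi-coherent complex on $\Mc$. Every coherent subsheaf of $\pi_0 \Fc$ lies in the image of a map $W \to \Fc$ from a vector bundle. To see this, note that $\pi_0 R\Gamma(B, \Fc)$ generates $\pi_0\Fc$, because $B$ is quasi-affine. It is a union of finite-dimensional representations of $\Gamma$, and each of these lifts to the complex $R\Gamma(B, \Fc)$ because $\Gamma$ is linearly reductive.

Apply this to $\Bc = \varphi_*\Oc_{X_0}$. We get a vector bundle $W_0$ and an algebra map $\Pc = \Sym W_0 \to \Bc$ that is surjective on $\pi_0$. Apply it again to the fibre of $\Pc \to \Bc$. We get a map $W_1 \to \Pc$ from a vector bundle, whose image generates the ideal of $Y$, together with a null-homotopy of $W_1 \to \Bc$. Therefore $\varphi$ factors through
\[
X = \Spec_{\Mc}\big(\Pc \otimes^{L}_{\Sym W_1} \Oc_{\Mc}\big),
\]
and $X_0 \to X$ is an isomorphism on truncations.

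A derived algebraic stack whose truncation is a scheme is a derived scheme, so $X$ is an enhancement of $Y$. It is quasi-smooth, being the derived zero locus of a section of a vector bundle on the smooth stack $\Spec_{\Mc}\Pc$. The map $X_0 \to X$ gives $G(X) \subset G(X_0)$. Finally, the $L_i$ are pulled back from $\Mc$, so they lie in $G(X)$.
\end{proof}

\section{The examples in characteristic zero}\label{Zero}

Until further notice $k$ has characteristic $0$ and $d \geq 3$. To use Proposition \ref{Hull}, we need a vector bundle that is unobstructed although it has an ample line subbundle. On $\Pb^d$, define $V$ by the exact sequence
\[
0 \to \Oc(-3) \xrightarrow{(x_0^2, \dots, x_d^2,\; x_0 \cdots x_d)} \Oc(-1)^{\oplus (d+1)} \oplus \Oc(d-2) \to V \to 0.
\]
The $x_i^2$ have no common zero, so $V$ is a vector bundle and $\iota: \Oc(d-2) \to V$ is a subbundle. Note that $c_1(V) = 0$. The next lemma follows Atiyah's proof of Weil's criterion for the existence of a connection on a curve \cite{At}.

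\begin{lem}\label{Bundle}
For every $\eta: \Omega_{\Pb^d} \to \omega_{\Pb^d}[d-1]$ we have $\eta \circ \at(V) = 0$.
\end{lem}
\begin{proof}
By Serre duality, it is enough to show that $\tr(\phi \circ \at(V)) = 0$ in $H^1(\Omega_{\Pb^d})$ for every endomorphism $\phi$ of $V$. For scalars this follows from $c_1(V) = 0$.

Any $\phi$ lifts to the resolution, and after subtracting a scalar we may assume that the lift is zero on $\Oc(-3)$. On the middle term it is a block triangular matrix, with constant diagonal blocks, that kills $(x_0^2, \dots, x_d^2, x_0 \cdots x_d)$. The $x_i^2$ are linearly independent, and $x_0 \cdots x_d$ is not in the ideal they generate, so both diagonal blocks vanish. Thus $\phi = \iota\mu$ for some $\mu: V \to \Oc(d-2)$ with $\mu\iota = 0$. By naturality of the Atiyah class,
\[
\tr(\iota\mu \circ \at(V)) = \tr(\mu \circ \at(V) \circ \iota) = \tr\big(\mu\iota \circ \at(\Oc(d-2))\big) = 0. \qedhere
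\]
\end{proof}

\begin{prop}\label{SquareZero}
Let $\gamma_1, \dots, \gamma_r$ be $1$-cycles on a $d$-dimensional irreducible component $Y'$ of $Y$. There is an enhancement $X_0$ satisfying the assumptions of Proposition \ref{Hull} such that
\[
G(X_0) = \{L \in \Pic(Y) : L \cdot \gamma_1 = \dots = L \cdot \gamma_r = 0\}.
\]
If $Y$ is a smooth variety, we may take $\tau_{\geq 1}\Oc_{X_0} = \omega_Y^{\oplus r}[d-2]$.
\end{prop}
\begin{proof}
Let $\nu: Z \to Y$ be a projective resolution of $Y'_{\mathrm{red}}$, with $Z = Y$ if $Y$ is a smooth variety. Let $K$ be the field $H^0(\Oc_Z)$. A multiple of $\gamma_i$ is the pushforward of a $1$-cycle on $Z$. Restricting to the normalizations of its components and taking traces defines a linear form on $H^1(\Omega_Z)$. By Serre duality over $K$, and after scaling, we obtain maps $\xi_i: \Omega_Z \to \omega_Z[d-1]$ with
\begin{equation}\label{Xi}
\xi_i \circ c_1(\nu^*L) = L \cdot \gamma_i \quad \text{in } H^d(\omega_Z) = K
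\end{equation}
for all $L \in \Pic(Y)$.

By Grauert--Riemenschneider vanishing, $R\nu_*\omega_Z = \nu_*\omega_Z$. So the composite
\[
\Lb_Y \to R\nu_*\Omega_Z \xrightarrow{(\xi_i)} (\nu_*\omega_Z)^{\oplus r}[d-1]
\]
defines a square-zero extension $X_0$ of $Y$ by $(\nu_*\omega_Z)^{\oplus r}[d-2]$. As $d \geq 3$, this is an enhancement. By \eqref{Obs} and adjunction, a vector bundle $E$ on $Y$ extends to $X_0$ if and only if $\xi_i \circ \at(\nu^*E) = 0$ for all $i$. Together with \eqref{Xi}, this computes $G(X_0)$.

Choose a finite map $f: Y \to \Pb^d$. The bundle $f^*V$ has the ample line subbundle $f^*\Oc(d-2)$, and we claim that it extends to $X_0$. The map $g = f\nu$ is surjective and generically finite. Let $h \in H^1(\Omega_{\Pb^d})$ be the class of the Euler sequence. By Kawamata--Viehweg vanishing, $H^{d-1}(\omega_Z \otimes g^*\Oc(1)) = 0$. Hence composition with $g^*h$ is an injection
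\[
\Ext^{d-1}(g^*\Omega_{\Pb^d}, \omega_Z) \hookrightarrow H^d(\omega_Z) = K.
\]
Choose $\eta: \Omega_{\Pb^d} \to \omega_{\Pb^d}[d-1]$ with $\eta \circ h \neq 0$, and let $\theta: g^*\omega_{\Pb^d} \to \omega_Z$ be the pullback of forms. The image of $\theta \circ g^*\eta$ under the injection is nonzero, since $\deg g \neq 0$ in $k$. Therefore $\xi_i \circ dg = \lambda_i\, \theta \circ g^*\eta$ for some $\lambda_i \in K$. By Lemma \ref{Bundle},
\[
\xi_i \circ \at(g^*V) = \xi_i \circ dg \circ g^*\at(V) = \lambda_i\, \theta \circ g^*(\eta \circ \at(V)) = 0. \qedhere
\]
\end{proof}

We can now prove the main results of this section. The first one has no standing assumptions on $k$ or $d$.

\begin{thm}\label{Dichotomy}
Let $Y$ be a projective scheme over any field $k$. The following are equivalent:
\begin{enumerate}[(i)]
\item $Y$ has an enhancement that is not projective;
\item $Y$ has a quasi-smooth enhancement that is not projective;
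\item $k$ has characteristic $0$ and $\dim Y \geq 3$.
\end{enumerate}
\end{thm}
\begin{proof}
If (iii) fails, then a power of any ample line bundle extends to any enhancement, by Lemma \ref{Basic}(i) or Corollary \ref{Exponent}. So (i) fails by Lemma \ref{Basic}(iii).

If (iii) holds, choose a curve $\gamma$ on a component of maximal dimension. Propositions \ref{SquareZero} and \ref{Hull} give a quasi-smooth enhancement on which every line bundle has degree $0$ along $\gamma$. This proves (ii), which clearly implies (i).
\end{proof}

\begin{thm}\label{CharZero}
Let $Y$ be a normal projective variety of dimension at least $3$ over a field of characteristic $0$. For a subgroup $G \subset \Pic(Y)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $G = G(X)$ for some enhancement $X$;
\item $G = G(X)$ for some quasi-smooth enhancement $X$;
\item $G$ contains $\Pic^\tau(Y)$, and $\Pic(Y)/G$ is torsion-free.
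\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{Necessary} shows that (i) implies (iii), and (ii) clearly implies (i). Assume (iii). The group $\Pic(Y)/\Pic^\tau(Y)$ is free of finite rank, and $1$-cycles span its dual over $\Qb$. Hence $G$ is the common kernel of $r$ such cycles, where $r$ is the rank of $\Pic(Y)/G$. Proposition \ref{SquareZero} gives $X_0$ with $G(X_0) = G$.

Apply Proposition \ref{Hull} to finitely many elements of $G$ that generate $G/\Pic^\tau(Y)$. The resulting group $G(X) \subset G$ contains these elements. It also contains $\Pic^\tau(Y)$ by Lemma \ref{Necessary}, so it equals $G$.
\end{proof}

For smooth varieties with $H^1(\Oc_Y) = 0$ we can also control the kernel.

\begin{thm}\label{Injective}
Let $Y$ be a smooth projective variety of dimension $d \geq 3$ over a field $k$ of characteristic $0$, with $H^1(\Oc_Y) = 0$. Let $G \subset \Pic(Y)$ be a subgroup whose quotient is torsion-free of rank $r$. Then there is an enhancement $X$ such that restriction gives an isomorphism $\Pic(X) \cong G$. If $r \leq [k:\Qb]$, which is automatic unless $k$ is a number field, then $X$ can be chosen quasi-smooth of virtual dimension $2$.
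\end{thm}
\begin{proof}
The group $\Pic^\tau(Y)$ is torsion, so it lies in $G$. As above, $G$ is the common kernel of $1$-cycles $\gamma_1, \dots, \gamma_r$. Serre duality gives $H^{d-1}(\omega_Y) = 0$, so the first claim follows from Proposition \ref{SquareZero} and Lemma \ref{Basic}(ii).

Suppose that $a_1, \dots, a_r \in k$ are linearly independent over $\Qb$. Put $\xi = \sum a_i\xi_i$, with $\xi_i$ as in \eqref{Xi}. Then $\xi \circ c_1(L) = 0$ if and only if $L \in G$. For an ample line bundle $A$, set
\[
E = (A^{-1})^{\oplus(d-3)} \oplus (\omega_Y \otimes A^{d-3}), \qquad D = \Spec_Y \Sym(E[1]).
\]
This is a quasi-smooth enhancement of virtual dimension $2$, with $\pi_i = \Lambda^i E$ and with a retraction to $Y$. Its top homotopy sheaf is $\Lambda^{d-2}E = \omega_Y$. Thus $D$ is the square-zero extension of $D' = \tau_{\leq d-3}D$ given by some $\kappa: \Lb_{D'} \to \omega_Y[d-1]$.

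Let $\xi'$ be the composite of $\Lb_{D'} \to \Omega_Y$ with $\xi$, and let $X$ be the square-zero extension of $D'$ given by $\kappa + \xi'$. The class $\xi$ vanishes on affine open sets, so $X$ is locally equivalent to $D$. In particular, it is quasi-smooth of virtual dimension $2$.

For $1 \leq i \leq d-3$, the bundle $\Lambda^i E$ is a sum of copies of $A^{-i}$ and $\omega_Y \otimes A^{d-2-i}$. So $H^{i+1}(\Lambda^i E) = 0$ by Kodaira vanishing. By Lemma \ref{Basic}(ii), both $\Pic(D')$ and $\Pic(X)$ inject into $\Pic(Y)$. The only extension of $L \in \Pic(Y)$ to $D'$ is therefore its pullback $L'$ along the retraction. Since $L'$ extends to $D$, we have $\kappa \circ c_1(L') = 0$. The obstruction to extending $L'$ to $X$ is then $\xi \circ c_1(L)$, and hence $G(X) = G$.
\end{proof}

\begin{cor}\label{TrivialPic}
Let $Y$ be a smooth projective variety of dimension $d > 0$ over an algebraically closed field of characteristic $0$. Then $Y$ has an enhancement with trivial Picard group if and only if $d \geq 3$ and $\Pic(Y)$ is torsion-free. In that case it has a quasi-smooth one.
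\end{cor}
\begin{proof}
The conditions are necessary by Lemmas \ref{Basic}(i) and \ref{Necessary}. If $\Pic(Y)$ is torsion-free, then the abelian variety $\Pic^0_Y$ is zero, so $H^1(\Oc_Y) = 0$. Now take $G = 0$ in Theorem \ref{Injective}.
\end{proof}

\begin{rem}
Over $\mathbb{C}$, the group $\Pic(Y)$ is torsion-free exactly when $H_1(Y, \Zb) = 0$. Over any field of characteristic $0$, the case $r = 1$ of Theorem \ref{Injective} gives a quasi-smooth enhancement with trivial Picard group of every smooth complete intersection of dimension at least $3$. This includes $\Pb^d$ and all the hypersurfaces of \cite{An}.
\end{rem}

\section{The examples in positive characteristic}\label{Pos}

In this section $k$ is algebraically closed of characteristic $p$, and $Y$ is a smooth projective variety of dimension $d \geq 3$. We put $n = d-2$, and let $q = p^e$ be the power of $p$ with
\[
q \leq n < pq.
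\]
For an ideal $J$ with $J^p = 0$, the logarithm series, truncated in degree $p-1$, is a group isomorphism $\log: 1+J \to J$.

We begin by defining the relevant Chern class. For a smooth variety $Z$, let $Z^{[m]}$ be the $n$-th infinitesimal neighbourhood of the diagonal in $Z^m$, and let $\Jc$ be the ideal of the diagonal in $Z^{[2]}$. Let $\Cc_Z$ be the sheaf of $k$-vector spaces consisting of those $v \in \Jc^q$ that satisfy
\[
v(x,y) + v(y,z) = v(x,z) \quad \text{on } Z^{[3]}.
\]
Since $(\Jc^q)^p = 0$, there is a homomorphism
\[
\delta: \Oc_Z^* \to \Cc_Z, \qquad (\delta f)(x,y) = \log\big(f(y)^q/f(x)^q\big).
\]
We denote the induced map by $c: \Pic(Y) \to H^1(Y, \Cc_Y)$.

Call a subgroup $G \subset \Pic(Y)$ \emph{admissible} if it contains $M^q$ for every line bundle $M$ such that $c(M)$ lies in the $k$-linear span of $c(G)$. As $c$ kills $p$-th powers, an admissible subgroup contains $pq\,\Pic(Y)$.

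\begin{rem}\label{Leading}
The image of $v \in \Cc_Y$ in $\Jc^q/\Jc^{q+1} = \Sym^q\Omega_Y$ is an additive polynomial. It therefore lies in $F^{e*}\Omega_Y$, where $F$ is the absolute Frobenius. The resulting map $\Cc_Y \to F^{e*}\Omega_Y$ takes $c(M)$ to $F^{e*}c_1(M)$, and it is an isomorphism when $n = q$.
\end{rem}

\begin{lem}\label{Admissible}
If $Z$ is a classical thickening of $Y$ whose ideal $I$ satisfies $I^{n+1} = 0$, then $G(Z)$ is admissible.
\end{lem}
\begin{proof}
As $Y$ is smooth, there are retractions $r_\alpha$ of $Z$ onto $Y$ over the members of an affine open cover. On overlaps, any $m$ of them define a map to $Y^{[m]}$. For a \v{C}ech cocycle $(v_{\alpha\beta})$ with values in $\Cc_Y$, put
\[
\Theta(v)_{\alpha\beta\gamma} = v_{\beta\gamma}(r_\alpha, r_\beta) \in I^q.
\]
The identity defining $\Cc_Y$ shows that $\Theta(v)$ is a cocycle. It also shows that if $v_{\alpha\beta} = w_\beta - w_\alpha$, then $\Theta(v)$ is the coboundary of $-w_\beta(r_\alpha, r_\beta)$. Passing to finer covers, we get a $k$-linear map $\Theta: H^1(\Cc_Y) \to H^2(I^q)$.

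Let $M$ have transition functions $m_{\alpha\beta}$. Lifting them to $r_\alpha^*m_{\alpha\beta}$, we see that the obstruction $o(M) \in H^2(1+I)$ to extending $M$ is represented by $r_\beta^*m_{\beta\gamma}/r_\alpha^*m_{\beta\gamma}$. Hence $\Theta(c(M))$ is the image of $o(M)$ under
\[
H^2(1+I) \xrightarrow{u \mapsto u^q} H^2(1+I^q) \xrightarrow[\cong]{\log} H^2(I^q).
\]
So $\Theta$ vanishes on $c(G(Z))$, and thus on its span. If $c(M)$ lies in that span, then $o(M)^q$ is trivial in $H^2(1+I^q)$. It follows that $o(M^q)$ is trivial in $H^2(1+I)$.
\end{proof}

The converse rests on the next proposition. Its second step is a finite-order version of Katz's description of stratified bundles \cite[Theorem 1.3]{Gi}. Given line bundles $A_1, \dots, A_s$ and $a \in \Zb^s$, we write $A^a = \bigotimes A_i^{a_i}$.

\begin{prop}\label{Descent}
Let $A_1, \dots, A_s$ be very ample line bundles on $Y$, with $s \geq 1$, such that
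\begin{equation}\label{Van}
H^1(Y, A^{-a}) = 0 \quad \text{and} \quad H^0(Y, \Sym^j\Omega_Y \otimes A^{-a}) = 0
\end{equation}
for $0 \leq j \leq n$ and all $a \in \Nb^s$ with $1 \leq |a| \leq n$. Embed $Y$ in $P = \prod \Pb^{N_i}$ by their complete linear systems, and let $Y_n$ be its $n$-th infinitesimal neighbourhood. Then every $L \in G(Y_n)$ has the form $A^b \otimes M^q$, with $b \in \Zb^s$ and with $c(M)$ in the $k$-linear span of $c(A_1), \dots, c(A_s)$.
\end{prop}
\begin{proof}
Let $\Ls$ be an extension of $L$ to $Y_n$. Put $T = \Gb_m^s$, let $\hat P = \prod(\mathbb{A}^{N_i+1} \setminus 0)$ be the standard $T$-torsor over $P$, and let $\hat Y$ be the preimage of $Y$. Write $\hat L$ for the pullback of $L$ to $\hat Y$. As a sheaf on $Y$, it is the graded module $\bigoplus_a L \otimes A^a$.

\emph{Step 1: parallel transport to order $n$.} The variety $Y = \hat Y/T$ lies diagonally in $(\hat Y \times \hat P)/T$ and in $(\hat Y \times \hat Y \times \hat P)/T$. Let $Q$ and $Q'$ be its $n$-th infinitesimal neighbourhoods in them, and write their points as $(x,z)$ and $(x,y,z)$. The conormal bundles are
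\[
W = \bigoplus_i (A_i^{-1})^{\oplus(N_i+1)} \quad \text{and} \quad \Ec \oplus W,
\]
where $\Ec$ is the descent of $\Omega_{\hat Y}$ to $Y$. It is an extension of $\Oc_Y^s$ by $\Omega_Y$.

The second projection maps $Q$ to $Y_n$. By \eqref{Van}, $H^1(\Sym^j W) = 0$ for $1 \leq j \leq n$. So the identity of $L$ extends to an isomorphism $\epsilon(x,z): \Ls_z \to L_x$ on $Q$.

The ratio of $\epsilon(x,y)\epsilon(y,z)$ to $\epsilon(x,z)$ is a function on $Q'$ that equals $1$ on the subscheme $\{y = z\}$. The ideal of this subscheme is filtered by the bundles $\Sym^i\Ec \otimes \Sym^j W$ with $j \geq 1$ and $i+j \leq n$. These have no sections by \eqref{Van}, so the ratio is $1$. Restricting to $z \in \hat Y$, we obtain an isomorphism
\[
\epsilon(x,y): \hat L_y \to \hat L_x \quad \text{on } \hat Y^{[2]}.
\]
It is invariant under the diagonal action of $T$, is the identity on the diagonal, and satisfies the cocycle condition on $\hat Y^{[3]}$.

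\emph{Step 2: Frobenius descent.} For $0 \leq i \leq e$, let $\hat L_i \subset \hat L$ be the sheaf of sections $\ell$ with $\epsilon(\ell(y)) \equiv \ell(x)$ modulo $\Jc^{p^i}$. We claim that $\hat L_i$ is an invertible module over the sheaf of $p^i$-th powers in $\Oc_{\hat Y}$, and that it generates $\hat L$. This is trivial for $i = 0$. Assume it for some $i < e$, and put $j = p^i$.

In local \'etale coordinates $\zeta_l$ on $\hat Y$, write
\[
\epsilon(\ell(y)) = \sum_{|\mu| \leq n} (\nabla_\mu \ell)(x)\,(\zeta(y) - \zeta(x))^\mu.
\]
The cocycle condition says that $\nabla_\mu\nabla_{\mu'} = \binom{\mu+\mu'}{\mu}\nabla_{\mu+\mu'}$ whenever $|\mu + \mu'| \leq n$. The sheaf $\hat L_i$ is the common kernel of the $\nabla_\mu$ with $0 < |\mu| < j$.

Let $D_l$ be the operator $\nabla_\mu$ for which $\mu$ is $j$ times the $l$-th basis vector. Since $2j \leq pj \leq n$, the $D_l$ commute with each other, preserve $\hat L_i$, and satisfy $D_l^p = 0$. Moreover,
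\[
D_l(f^j\ell) = (\partial f/\partial \zeta_l)^j\,\ell + f^j D_l\ell.
\]
If we regard $\hat L_i$ as a line bundle through $f \mapsto f^j$, the $D_l$ thus form an integrable connection with zero $p$-curvature. By Cartier descent \cite[Theorem 5.1]{Ka}, their common kernel on $\hat L_i$ is an invertible module over the $pj$-th powers, and it generates $\hat L_i$. This kernel is $\hat L_{i+1}$. Indeed, by Lucas' theorem each $\nabla_\mu$ with $0 < |\mu| < pj$ is a nonzero multiple of a product of commuting operators, each of which is either some $D_l$ or a $\nabla_{\mu'}$ with $0<|\mu'|<j$. The claim follows.

The sheaf $\hat L_e$ is stable under $T$, and hence graded. It has rank one over a graded ring whose degrees form the group $q\Zb^s$, so its degrees form a single coset $-b + q\Zb^s$. Its part of degree $-b$ is an invertible module over the $q$-th powers in $\Oc_Y$, and it generates $L \otimes A^{-b}$. Choose local generators $\ell_\alpha$ of this part. Then $\ell_\beta = m_{\alpha\beta}^q\ell_\alpha$, where the $m_{\alpha\beta}$ are the transition functions of a line bundle $M$ with $L \cong A^b \otimes M^q$.

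\emph{Step 3: the class of $M$.} Write $\epsilon(\ell_\alpha(y)) = u_\alpha(x,y)\,\ell_\alpha(x)$, so that $u_\alpha \in 1 + \Jc^q$. The functions $v_\alpha = \log u_\alpha$ are $T$-invariant sections of $\Cc_{\hat Y}$, and
\[
v_\beta - v_\alpha = \delta m_{\alpha\beta}.
\]
Let $t$ range over the $n$-th infinitesimal neighbourhood of $1 \in T$. The function $v_\alpha(x, tx)$ is $T$-invariant in $x$. It does not depend on $\alpha$, because $m_{\alpha\beta}$ is a function on $Y$. Since $H^0(\Oc_Y) = k$, it is a function $\chi(t)$ of $t$ alone.

This function vanishes to order at least $q$, and $\chi(tt') = \chi(t) + \chi(t')$ up to order $n$. The leading term of a nonzero function with these two properties is an additive homogeneous polynomial in the $t_i - 1$, of degree between $q$ and $n < pq$. So it has the form $\sum \lambda_i(t_i-1)^q$. The functions $\log(t_i^q)$ have the same two properties, and their leading terms are $(t_i-1)^q$. Consequently
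\[
\chi(t) = \sum_i \lambda_i \log(t_i^q) \quad \text{for some } \lambda_i \in k.
\]

Refining the cover, choose local generators $a_{i\alpha}$ of $A_i$, and view them as units on $\hat Y$. The section $w_\alpha = v_\alpha - \sum \lambda_i\,\delta a_{i\alpha}$ is $T$-invariant and satisfies $w_\alpha(x, tx) = 0$. The identity defining $\Cc_{\hat Y}$ gives $w_\alpha(x, ty) = w_\alpha(x,y)$ up to order $n$. In a local trivialization of $\hat Y$, the function $w_\alpha$ therefore involves neither of the two $T$-coordinates, so it is a section of $\Cc_Y$. Finally,
\[
w_\beta - w_\alpha = \delta m_{\alpha\beta} - \sum_i \lambda_i\,\delta(a_{i\beta}/a_{i\alpha}),
\]
which means that $c(M) = \sum \lambda_i c(A_i)$.
\end{proof}

\begin{thm}\label{CharP}
Let $Y$ be a smooth projective variety of dimension $d \geq 3$ over an algebraically closed field of characteristic $p$. For a subgroup $G \subset \Pic(Y)$, the following are equivalent:
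\begin{enumerate}[(i)]
\item $G = G(X)$ for some enhancement $X$;
\item $G = G(X)$ for some quasi-smooth enhancement $X$;
\item $G = G(Z)$ for some classical thickening $Z$ whose ideal satisfies $I^{d-1} = 0$;
\item $G$ is admissible.
\end{enumerate}
\end{thm}
\begin{proof}
Each condition implies that $G \supset pq\,\Pic(Y)$, by Corollary \ref{Exponent} and Lemma \ref{Admissible}, so we assume this. The group $\Pic(Y)/pq\,\Pic(Y)$ is finite, since $\Pic^0(Y)$ is divisible and the N\'eron--Severi group is finitely generated. Choose $L_1, \dots, L_s \in G$, with $s \geq 1$, that generate $G$ modulo $pq\,\Pic(Y)$. For an ample $H$ and $m \gg 0$, the line bundles
\[
A_i = L_i \otimes H^{pqm} \in G
\]
are very ample and satisfy \eqref{Van}, by Serre duality and Serre vanishing. Let $Y_n \subset P$ be as in Proposition \ref{Descent}. The group $G(Y_n)$ contains the $A_i$, and it contains $pq\,\Pic(Y)$ by Lemma \ref{Admissible}. Hence $G \subset G(Y_n)$.

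Assume (i). Then the $L_i$ and $H^{pq}$ extend to $X$. By Lemma \ref{Basic}(iii), for $m \gg 0$ the embedding of $Y$ in $P$ extends to $X$. Proposition \ref{Lefschetz}(i) gives $G(Y_n) \subset G$. So $G = G(Y_n)$, which proves (iii). By Lemma \ref{Admissible}, (iii) implies (iv).

Assume (iv). Proposition \ref{Descent} gives $G(Y_n) \subset G$, so again $G = G(Y_n)$. Now (ii) follows from Proposition \ref{Lefschetz}(ii), and (ii) clearly implies (i).
\end{proof}

\begin{cor}
Every subgroup of $\Pic(Y)$ containing $q\,\Pic(Y)$ is of the form $G(X)$ with $X$ quasi-smooth. For $Y = \Pb^d$, the groups $G(X)$ are exactly the groups $p^a\Zb$ with $1 \leq p^a \leq pq$. In particular, the bound in Corollary \ref{Exponent} is optimal for every $p$ and every $d \geq 3$.
\end{cor}
\begin{proof}
A subgroup containing $q\,\Pic(Y)$ is trivially admissible. For $\Pb^d$, it remains to check that $pq\Zb$ is admissible. The Frobenius pullback
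\[
0 \to F^{e*}\Omega_{\Pb^d} \to \Oc(-q)^{\oplus(d+1)} \to \Oc \to 0
\]
of the Euler sequence does not split, so $c(\Oc(1)) \neq 0$ by Remark \ref{Leading}. As $c(pq\Zb) = 0$, the class $c(\Oc(m))$ lies in the span of $c(pq\Zb)$ only if $p$ divides $m$, and then $qm \in pq\Zb$. Finally, $pq$ is the least power of $p$ that is at least $d-1$.
\end{proof}

\begin{rem}
The optimal exponent for an individual variety can be $q$ rather than $pq$. Suppose that $d-2 = q > 1$, and let $Y$ be a product of supersingular elliptic curves. Then $\Omega_Y$ is trivial and Frobenius kills $H^1(\Oc_Y)$, so $c = 0$ by Remark \ref{Leading}. The groups $G(X)$ are then exactly the subgroups containing $q\,\Pic(Y)$.
\end{rem}

\end{document}
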